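# Exact mixing rates for ARCH(∞) processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a finite-variance ARCH(∞) process whose innovations have finite Fisher information for scale. We prove that it is β-mixing if and only if its coefficients satisfy $\sum ja_j^2<\infty$. If $a_j$ is regularly varying of index less than $-1$, then both $\alpha(k)$ and $\beta(k)$ are asymptotic to explicit multiples of $ka_k$, and the 2-mixing coefficient has exact order $a_k$. We also improve the rates of Fryzlewicz and Subba Rao under their own assumptions, and prove matching lower bounds.

## 1. Setting and results

Let $(Z_t)_{t\in\mathbb Z}$ be i.i.d., positive and nonconstant, with $EZ=1$. The (squared) ARCH(∞) process satisfies

$$X_t=Z_tV_t,\qquad V_t=\omega+\sum_{j\ge1}a_jX_{t-j},\qquad \omega>0,\quad a_j\ge0,\quad \rho:=\sum_{j\ge1}a_j<1 .$$

Iterating the equation gives the stationary Volterra series solution [5], with mean $\mu=\omega/(1-\rho)$. For $p\ge1$, the condition $\rho\|Z\|_p<1$ implies $EX_0^p<\infty$.

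Write $\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,B\in\mathcal B}|P(A\cap B)-P(A)P(B)|$ and $\mathrm{TV}(P,Q)=\sup_A|P(A)-Q(A)|$. Let $\Pi=(X_t)_{t\le0}$ be the past and $Y=(X_n)_{n\ge k}$ the future. Define

$$\alpha(k)=\alpha(\sigma(\Pi),\sigma(Y)),\qquad \beta(k)=\mathrm{TV}(P_{\Pi,Y},P_\Pi\otimes P_Y),$$

$$\alpha_{1,1}(k)=\alpha(\sigma(X_0),\sigma(X_k)),\qquad \alpha_{\infty,1}(k)=\alpha(\sigma(\Pi),\sigma(X_k)).$$

Then $\alpha_{1,1}\le\alpha_{\infty,1}\le\alpha\le\beta$, and $\alpha_{1,1}$ is the 2-mixing coefficient. We use two smoothness conditions.

- **(S1)** $Z$ has a density, and the laws of $Z$ and $(1+u)Z$ are at total variation distance at most $Cu$ for all $u>0$.
- **(S2)** $\log Z$ has a density $g$ such that $\sqrt g$ is locally absolutely continuous and $I:=4\int((\sqrt g)')^2<\infty$.

Condition (S1) follows from Assumption 3.1(iii) of [4] by a change of variables. Condition (S2) says that the Fisher information for scale is finite, and it implies (S1). It holds for squared Gaussian ($I=1/2$), squared Student, gamma and lognormal innovations.

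### Previous results

To my knowledge, the best mixing bounds for this model are those of Fryzlewicz and Subba Rao [4, Theorems 4.1 and 4.2]. For coefficients of order $j^{-\delta}$ and $EX_0^\nu<\infty$ with $\nu>1$, they give

$$\alpha(k),\ \beta(k)=O\big(k^{4-\delta\nu/(\nu+1)}\big),\qquad \alpha_{1,1}(k)\le\alpha_{\infty,1}(k)=O\big(k^{2-\delta\nu/(\nu+1)}\big).$$

Their bound for β needs a stronger density condition than their bound for α. Their general bound contains $\sum_i(\sum_{j\ge k+i}a_j)^{\nu/(\nu+1)}$, so it cannot reach $k^{2-\delta}$ for any $\nu$. In Example 4.1 they obtain $\alpha_{1,1}(k)\ge ck^{-\delta}$ for bounded processes. In Remark 4.2 they ask whether the 2-mixing bound improves when the whole past is replaced by $X_0$.

For finite-order GARCH-type models, see [2, 3] and the references there. Gallesco and Takahashi [6] bound the mixing rates of infinite-order chains on countable alphabets, under conditions that are uniform over all pasts. These results do not cover the present model.

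### New results

Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of the integral operator on $L^2(0,\infty)$ with kernel

$$K(x,x')=(1+x+x')^{-\delta},\qquad \delta>1.$$

The operator is Hilbert–Schmidt. It is positive because $K$ is a mixture of the kernels $e^{-tx}e^{-tx'}$. Let $N_l,N_l'$ be independent standard normal variables.

**Theorem 1 (exact asymptotics).** Assume (S2) and $EX_0^2<\infty$, and let $(a_j)$ be regularly varying of index $-\delta<-1$. Then

$$\frac{\alpha(k)}{ka_k}\to\frac{\gamma\lambda_1}{2\pi},\qquad \frac{\beta(k)}{ka_k}\to\frac\gamma2\,E\Big|\sum_l\lambda_lN_lN_l'\Big|,\qquad\text{where }\ \gamma^2=\frac{I\,\mathrm{Var}(Z)\,EV_0^2\,EV_0^{-2}}{(1-\rho)^2}.$$

**Theorem 2 (characterization).** Assume (S2) and $EX_0^2<\infty$. Then $\beta(k)\to0$ if and only if $\sum_jja_j^2<\infty$. Necessity does not require (S2).

Nonincreasing coefficients always satisfy the criterion, since then $ja_j\le\rho$. In contrast, take squared Gaussian innovations, $a_{4^m}=2^{-m-1}$ for $m\ge1$, and all other $a_j=0$. This process has finite variance and is not β-mixing. Theorem 2 is an analogue of the Ibragimov–Solev criterion for Gaussian sequences [8, Chapter IV].

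**Theorem 3 (weaker assumptions).** Let $p\in[1,2]$ and $q\in\{1,2\}$. Assume (S$q$), $EX_0^p<\infty$, and $a_j=O(j^{-\delta})$ with $\delta>1/p+1/q$. Then

$$\beta(k)=O(k^{1/p+1/q-\delta}).$$

The exponent is optimal for $p=q=2$ by Theorem 1, and also in the following cases.

(a) Let $p=2$, $q=1$ and $\delta>3/2$. If $Z$ is uniform on $[0,2]$, $\omega=1$, and $a_j=\eta j^{-\delta}$ with $\eta>0$ small, then $\alpha(k)\asymp\beta(k)\asymp k^{3/2-\delta}$.

(b) Let $1<p<2$, $q=2$ and $\delta>2/p$. For every $\kappa>p$, some process satisfying the assumptions has $\alpha(k)\ge ck^{1/\kappa+1/2-\delta}$.

For $p=1$ the moment assumption holds automatically.

**Theorem 4 (2-mixing).** Assume (S1) and $EX_0^2<\infty$, and let $(a_j)$ be regularly varying of index $-\delta<-1$. Then

$$\alpha_{1,1}(k)\asymp a_k,\qquad \alpha_{\infty,1}(k)\asymp\sqrt k\,a_k .$$

This answers the question in [4, Remark 4.2]. For $a_j\sim cj^{-\delta}$ and $\nu\ge2$, the comparison is as follows.

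| Coefficient | Upper bound in [4] | This paper |
|---|---|---|
| $\alpha,\beta$ under (S1) | $k^{4-\delta\nu/(\nu+1)}$ | $k^{3/2-\delta}$, attained |
| $\alpha,\beta$ under (S2) | the same | $k^{1-\delta}$, with exact constants |
| $\alpha_{\infty,1}$ | $k^{2-\delta\nu/(\nu+1)}$ | exact order $k^{1/2-\delta}$ |
| $\alpha_{1,1}$ | the same | exact order $k^{-\delta}$ |

Finally, allow deterministic time-varying parameters $\omega(t)\in[\omega,\bar\omega]$ and $a_j(t)\ge0$. The mixing coefficients then include a supremum over the time origin.

**Proposition 5 (time-varying models).**

(a) The upper bound of Theorem 3 remains valid if $a_j(t)\le a_j$ for all $t,j$ and $\sup_tEX_t^p<\infty$.

(b) Assume (S1), $a_j(t)=0$ for $j>r$, and $\sup_t\sum_ja_j(t)\le\rho<1$. Then $\beta(k)=O(\rho^{k/r})$, and this order is attained.

Theorem 3.1 of [4] states the rate $\theta^k$ for every $\theta>\sqrt\rho$, whatever the order $r$. Part (b) improves this for $r\le2$, and shows that the stated range of $\theta$ needs correcting for $r\ge3$.

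I do not claim optimality in Theorem 3 outside the listed cases, and I do not decide α-mixing when $\sum ja_j^2=\infty$.

## 2. Preliminaries

Positive constants $c,C$ may change from line to line. We write $\|\cdot\|_p$ for the $L^p$ norm and $|\cdot|_q$ for the $\ell^q$ norm. Besides Potter's bounds and Karamata's theorem for regularly varying sequences, we use these standard facts.

- For Hilbert-valued martingale differences and $1\le p\le2$, $E|\sum D_i|^p\le C\sum E|D_i|^p$.
- For real martingale differences with $|D_i|\le w_i$, where the $w_i$ are deterministic, $\|\sum D_i\|_m\le C_m|w|_2$ for every $m<\infty$.
- Stationary ergodic square-integrable martingale differences satisfy Donsker's invariance principle [1].
- Coordinatewise nondecreasing functions of independent variables have nonnegative covariance (Harris's inequality [7]).
- Variables with values in $[0,1]$, measurable for $\mathcal A$ and $\mathcal B$ respectively, have covariance at most $\alpha(\mathcal A,\mathcal B)$ in absolute value.

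### Linear structure

Put $\mathcal F_t=\sigma(Z_s:s\le t)=\sigma(X_s:s\le t)$. The Volterra series shows that $X_n$ and $V_n$ are nondecreasing and affine in each $Z_t$.

Let $\psi=\sum_{m\ge0}a^{*m}$, where sequences are extended by zero in convolutions. Then $\psi_0=1$, $0\le\psi_l\le1$ and $\sum\psi_l=(1-\rho)^{-1}$. The variables $\xi_t=(Z_t-1)V_t$ are martingale differences. Iterating $X_t-\mu=\xi_t+\sum_j a_j(X_{t-j}-\mu)$ gives the familiar representation

$$X_t-\mu=\sum_{l\ge0}\psi_l\xi_{t-l}.\tag{1}$$

Suppose $EX_0^p<\infty$ with $p\in[1,2]$, and let $w_t$ be deterministic vectors in a Hilbert space. Applying the martingale inequality for each $l$ and summing over $l$ gives

$$\Big\|\sum_tw_t(X_t-\mu)\Big\|_p\le C\Big(\sum_t|w_t|^p\Big)^{1/p}.\tag{2}$$

For $n\ge1$ define $b^{(p)}_n=(\sum_{j\ge n}a_j^p)^{1/p}$ and $b_n=b_n^{(2)}$. Note that $\sum_nb_n^2=\sum_jja_j^2$.

**Lemma 6.** Suppose $a_j\le\bar a_j$, where $\bar a$ is positive and regularly varying of index $-\delta<-1$. For $p,q\in[1,2]$,

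$$\psi_k=O(\bar a_k),\qquad b_k^{(p)}\le(\psi*b^{(p)})_k=O(k^{1/p}\bar a_k),\qquad (b^{(q)}*\psi*b^{(p)})_k=o(k^{1/p+1/q}\bar a_k).$$

*Proof.* If $m$ positive integers sum to $k$, one of them is at least $k/m$. By Potter's bound,

$$a^{*m}_k\le m\rho^{m-1}\max_{k/m\le j\le k}\bar a_j\le Cm^{\delta+2}\rho^{m-1}\bar a_k.$$

Summing over $m$ gives the first claim. Karamata's theorem gives $b^{(p)}_k=O(k^{1/p}\bar a_k)$. Since $\bar a$ is summable, dominated convergence gives

$$\Sigma_p:=\sum_{n\le k}b^{(p)}_n\le Ck^{1/p}\sum_{n\le k}(n/k)^{1/p}\bar a_n=o(k^{1/p}).$$

In each convolution some index is at least $k/3$. Hence the double convolution is at most $C\bar a_k(k^{1/p}+\Sigma_p)$, and the triple one is at most $C\bar a_k(k^{1/q}\Sigma_p+k^{1/p}\Sigma_q+\Sigma_p\Sigma_q)$. ∎

### The conditional law of the future

For a sequence $h=(h_n)_{n\ge k}$ with all $h_n\ge\omega$, let $Q_h$ be the law of $(y_n)_{n\ge k}$ defined by

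$$y_n=Z_nv_n,\qquad v_n=v_n(y)=h_n+\sum_{m=k}^{n-1}a_{n-m}y_m.$$

Under (S2), let $s=-g'/g$, with $s=0$ where $g=0$. Then $g'=-sg$ almost everywhere, $Es(\log Z)=0$ and $Es(\log Z)^2=I>0$.

For a function $\phi$, write $\phi[x,v]=v^{-1}\phi(\log(x/v))$. Given $\eta>0$, choose a bounded Lipschitz $\phi$ with

$$E\phi(\log Z)=0,\qquad\|(s-\phi)(\log Z)\|_2\le\eta.\tag{3}$$

Then $v\mapsto\phi[x,v]$ is Lipschitz on $[\omega,\infty)$, with a constant $C_\eta$ independent of $x$.

**Lemma 7.** Suppose all entries of $h$ and $h+D$ are at least $\omega$.

(a) Under (S$q$), $\mathrm{TV}(Q_{h+D},Q_h)\le C|D|_q$.

(b) Under (S2), for $D\in\ell^2$, $\eta>0$ and measurable $F$ with $|F|\le1$,

$$\Big|\int F\,dQ_{h+D}-\int F\Big(1+\sum_{n\ge k}D_ns[y_n,v_n]\Big)dQ_h\Big|\le C\eta|D|_2+C_\eta|D|_2^2.$$

The constants do not depend on $h,D,F$ or $k$.

*Proof.* Under (S1), couple the two sequences maximally, one coordinate at a time. If they agree before time $n$, their scales at time $n$ differ by $D_n$. They then disagree at time $n$ with probability at most $C|D_n|/\omega$. This proves (a) for $q=1$.

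Assume (S2). The series in (b) is an $L^2(Q_h)$-bounded martingale. By approximation, it suffices to treat functions of $y_k,\dots,y_N$, with sums stopped at $N$ and constants independent of $N$.

For $t\in[0,1]$, let $E_t$ denote expectation under $Q_{h+tD}$. In logarithmic coordinates its density is $\prod_ng(\log y_n-\log(v_n+tD_n))$. This is absolutely continuous in $t$, and its derivative is the density times

$$M_t=\sum_nD_ns[y_n,v_n+tD_n].$$

Under $E_t$ the summands are martingale differences, so $E_tM_t^2\le I|D|_2^2/\omega^2$. By Fubini's theorem, for bounded $F$,

$$E_\theta F-E_0F=\int_0^\theta E_t[FM_t]\,dt.\tag{4}$$

This proves (a) for $q=2$. It also proves (b) when $|D|_2>1$.

Let $|D|_2\le1$, and define $\tilde M_t$ like $M_t$, with $\phi$ from (3) in place of $s$. Orthogonality and the Lipschitz property give

$$E_t|M_t-\tilde M_t|\le\eta|D|_2/\omega,\qquad E_t\tilde M_t^2\le C_\eta|D|_2^2,\qquad|\tilde M_t-\tilde M_0|\le C_\eta|D|_2^2.$$

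In particular, $E_t\tilde M_0^2\le C_\eta|D|_2^2$ for all $t$. Apply (4) to the bounded function $F\tilde M_0$ and use Cauchy–Schwarz:

$$|E_t[F\tilde M_0]-E_0[F\tilde M_0]|\le C_\eta|D|_2^2.$$

Combining these estimates gives $|E_t[FM_t]-E_0[FM_0]|\le2\eta|D|_2/\omega+C_\eta|D|_2^2$. Insert this in (4) with $\theta=1$. ∎

### Removing the past

We run two copies with the same innovations up to time $k-1$, and then compare their futures in total variation. This two-stage idea is standard; see for instance [3].

Let $\mathcal G=\sigma(Z_t:t\ge1)$, $X'_t=E[X_t\mid\mathcal G]$ and $V_t'=E[V_t\mid\mathcal G]$. Then $X'_t=\mu$ for $t\le0$, and $(X'_t,V'_t)$ satisfies the ARCH recursion for $t\ge1$. The sequence $Y'=(X_n')_{n\ge k}$ is independent of $\Pi$. By Jensen's inequality, (2) also holds for $X'$.

For $n\ge1$, the difference $W_n=V_n-V_n'$ satisfies

$$W_n=d_n+\sum_{m=1}^{n-1}a_{n-m}Z_mW_m,\qquad d_n:=\sum_{i\ge0}a_{n+i}(X_{-i}-\mu).\tag{5}$$

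By (2), $\|d_n\|_p\le Cb_n^{(p)}$. Since $Z_m$ is independent of $W_m$, induction gives

$$E|W_n|\le C(\psi*b^{(p)})_n.\tag{6}$$

For $n\ge k$, put $h_n=\omega+\sum_{m<k}a_{n-m}X_m$, and define $h'_n$ in the same way from $X'$. Given $\mathcal F_{k-1}$, the laws of $Y$ and $Y'$ are $Q_h$ and $Q_{h'}$. Moreover,

$$h=h'+d+e,\qquad e_n=\sum_{m=1}^{k-1}a_{n-m}Z_mW_m,$$

and all entries of $h$, $h'$ and $h'+d$ are at least $\omega$. The norms $|d|_q$ and $|e|_q$ are always taken over $n\ge k$. By (6) and the triangle inequality,

$$E|e|_q\le C(b^{(q)}*\psi*b^{(p)})_k.\tag{7}$$

Applying (2), first to each $d_n$ and then with $w_{-i}=(a_{n+i})_{n\ge k}\in\ell^2$, gives

$$\big\||d|_1\big\|_p\le C\sum_{n\ge k}b_n^{(p)},\qquad\big\||d|_2\big\|_p\le C\Big(\sum_{n\ge k}(b_n)^p\Big)^{1/p}.\tag{8}$$

We also need an approximation of the scale that uses only the future:

$$\hat v_n(y)=\mu+\sum_{m=k}^{n-1}a_{n-m}(y_m-\mu)\ge\omega.$$

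If $EX_0^2<\infty$, its error satisfies

$$u_n:=V_n'-\hat v_n(Y')=\sum_{m=1}^{k-1}a_{n-m}(X_m'-\mu),\qquad\|u_n\|_2\le Cb_{n-k+1}.\tag{9}$$

## 3. Upper bounds

Since $Y'$ is independent of $\Pi$, the triangle inequality and Lemma 7(a) give

$$\beta(k)\le2E\,\mathrm{TV}(Q_h,Q_{h'})\le CE|h-h'|_q\le C(E|d|_q+E|e|_q).\tag{10}$$

**Upper bound in Theorem 3.** Use Lemma 6 with $\bar a_j=Cj^{-\delta}$. Since $\delta>1/p+1/q$, the relevant series in (8) converges and gives $E|d|_q=O(k^{1/p+1/q-\delta})$. By (7), $E|e|_q=o(k^{1/p+1/q-\delta})$. ∎

**Sufficiency in Theorem 2.** Take $p=q=2$. Since $b\in\ell^2$, (8) gives $E|d|_2\to0$. Also $\psi*b\in\ell^2$, and the convolution of two $\ell^2$ sequences tends to zero. So (7) gives $E|e|_2\to0$. ∎

**Proof of Proposition 5.** For (a), replace $\mu$ by $EX_t$ and $a_{n-m}$ by $a_{n-m}(n)$. Representation (1) holds with deterministic coefficients $0\le\psi_l(t)\le\psi_l$, so (2) holds. The proof of Lemma 7 is unchanged. Thus (6)–(8) and (10) hold with the dominating sequence $(a_j)$, uniformly in the time origin.

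For (b), put $m_t=E|X_t-X_t'|$. This is bounded for $t\le0$, and $m_t\le\rho\max_{1\le j\le r}m_{t-j}$ for $t\ge1$. Hence $m_t\le C\rho^{t/r}$. At most $r$ entries of $h-h'$ are nonzero, so (10) gives $\beta(k)\le C\max_{1\le j\le r}m_{k-j}\le C\rho^{k/r}$.

For the lower bound, take constant parameters and $Z$ uniform on $[1-\eta,1+\eta]$, where $0<\eta<1$ and $(1+\eta)\rho<1$. Then $X$ is bounded, and (1) gives $\mathrm{Cov}(X_0,X_{rm})\ge\psi_{rm}E\xi_0^2\ge ca_r^m$. Since $\alpha(k)$ is nonincreasing, $\alpha(k)\ge ca_r^{k/r}$. Now take $a_r=\rho$. Taking $a_r$ close to $\rho$ instead gives the correction to [4] with all coefficients positive. ∎

## 4. Proof of Theorem 1

**Step 1: linearization.** Put $\varepsilon_k=ka_k$, which tends to zero. By Lemma 6, (7), (8) and Karamata's theorem,

$$E|d|_2^2=O(\varepsilon_k^2),\qquad E|e|_2=o(\varepsilon_k).$$

Define

$$U_n'=\frac{s(\log Z_n)}{V_n'},\qquad T_k=\sum_{n\ge k}d_nU_n'.$$

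Condition on $\mathcal F_{k-1}$. Use Lemma 7(a) to pass from $Q_h$ to $Q_{h'+d}$, and Lemma 7(b) to expand around $Q_{h'}$. Since $\eta$ is arbitrary, we obtain, uniformly in $|F|\le1$,

$$EF(\Pi,Y)=E[F(\Pi,Y')(1+T_k)]+o(\varepsilon_k).$$

As $E[T_k\mid\mathcal G]=0$, it follows that $\mathrm{TV}(P_Y,P_{Y'})=o(\varepsilon_k)$. Therefore, again uniformly,

$$\Delta_k(F):=\int F\,d(P_{\Pi,Y}-P_\Pi\otimes P_Y)=E[F(\Pi,Y')T_k]+o(\varepsilon_k).\tag{11}$$

**Step 2: Gaussian limits.** Put $\tau^2=E\xi_0^2/(1-\rho)^2$ and $J=I\,EV_0^{-2}$, so that $\gamma=\tau\sqrt J$. For $f\in L^2(0,\infty)$, let $f_{k,i}=\sqrt k\int_{i/k}^{(i+1)/k}f$. Then $\sum_if_{k,i}^2\le\int f^2$. Define

$$A_k(f)=\frac1\tau\sum_{i\ge0}f_{k,i}(X_{-i}-\mu),\qquad B_k(f)=\frac1{\sqrt J}\sum_{j\ge0}f_{k,j}U'_{k+j}.$$

By (2) and orthogonality, these are linear maps into $L^2(\mathcal F_0)$ and $L^2(\mathcal G)$, with norms bounded uniformly in $k$.

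We claim that $A_k(f)$ and $B_k(f)$ each converge in law to $N(0,\int f^2)$. By the uniform bound, it suffices to treat step functions with compact support. For such $f$, shifting the weights $(f_{k,i})_i$ by a fixed lag changes them by $o(1)$ in $\ell^2$. So (1) and dominated convergence in $l$ give

$$A_k(f)=\|\xi_0\|_2^{-1}\sum_if_{k,i}\xi_{-i}+o_{L^2}(1).$$

Let $U_n=s(\log Z_n)/V_n$. By (6) and $V_n,V_n'\ge\omega$, we have $\|U_n-U_n'\|_2\to0$. These differences are orthogonal, so replacing $U'$ by $U$ changes $B_k(f)$ by $o_{L^2}(1)$. Both $(\xi_n)$ and $(U_n)$ are stationary ergodic martingale differences, and $EU_0^2=J$. The invariance principle proves the claim.

Let $(\varphi_l)$ be orthonormal eigenfunctions of $K$. By linearity and independence, the family $(A_k(\varphi_l),B_k(\varphi_l))_l$ converges in finite-dimensional distributions to $(N_l,N_l')_l$.

**Step 3: $B_k$ is asymptotically a function of the future.** Put $\hat B_k(f)=E[B_k(f)\mid Y']$. We claim that

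$$\|B_k(f)-\hat B_k(f)\|_1\to0.\tag{12}$$

Again let $f$ be a step function with compact support. With $\phi$ as in (3), the variable

$$J^{-1/2}\sum_jf_{k,j}\,\phi[X'_{k+j},\hat v_{k+j}(Y')]$$

is a function of $Y'$. By orthogonality and (9), its $L^1$ distance from $B_k(f)$ is at most

$$C\eta\Big(\int f^2\Big)^{1/2}+C_\eta\sum_j|f_{k,j}|\,b_{j+1}.$$

The last sum tends to zero, because $b\in\ell^2$ while the weights are bounded in $\ell^2$ and tend to zero uniformly. The left side of (12) is at most twice this distance. Letting $\eta\downarrow0$ proves (12). So the convergence in Step 2 also holds with $\hat B_k$ in place of $B_k$.

**Step 4: finite-rank approximation.** Let $K_k(x,x')=a_{k+\lfloor kx\rfloor+\lfloor kx'\rfloor}/a_k$. Regular variation gives $K_k\to K$ pointwise. For large $k$, Potter's bound gives $K_k\le C(1+x+x')^{-\delta'}$ with $1<\delta'<\delta$. Hence $K_k\to K$ in $L^2((0,\infty)^2)$.

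Since $\mathcal F_0$ and $\mathcal G$ are independent, the map $f\otimes f'\mapsto A_k(f)B_k(f')$ extends to an operator $A_k\otimes B_k$ from $L^2((0,\infty)^2)$ to $L^2(P)$. Its norm is bounded uniformly in $k$. Directly from the definitions,

$$T_k=\gamma\varepsilon_k\,(A_k\otimes B_k)K_k.$$

Now use $K=\sum_l\lambda_l\varphi_l\otimes\varphi_l$ in (11), and condition on $(\Pi,Y')$. This gives

$$\lim_{L\to\infty}\limsup_{k\to\infty}\sup_{|F|\le1}\Big|\frac{\Delta_k(F)}{\gamma\varepsilon_k}-E\Big[F(\Pi,Y')\sum_{l\le L}\lambda_lA_k(\varphi_l)\hat B_k(\varphi_l)\Big]\Big|=0.\tag{13}$$

**Step 5: the constants.** We have $\beta(k)=\frac12\sup_{|F|\le1}|\Delta_k(F)|$. The sum in (13) is a function of $(\Pi,Y')$, so the best $F$ in that expectation is its sign. The sum is bounded in $L^2$ and converges in law to $\sum_{l\le L}\lambda_lN_lN_l'$, so its absolute mean converges. Letting $L\to\infty$ gives the formula for β.

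For α, restrict to $F=1_H1_G$ with $H\in\sigma(\Pi)$ and $G\in\sigma(Y')$. The expectation in (13) becomes

$$\sum_{l\le L}\lambda_l\,E[1_HA_k(\varphi_l)]\,E[1_G\hat B_k(\varphi_l)].\tag{14}$$

The Euclidean norm of $(E[1_HA_k(\varphi_l)])_{l\le L}$ is at most

$$\sup_{|w|_2=1}E\Big(\sum_{l\le L}w_lA_k(\varphi_l)\Big)^+\longrightarrow\frac1{\sqrt{2\pi}}.$$

The convergence is uniform in $w$ because these functions of $w$ are uniformly Lipschitz on a compact sphere. The same bound holds for $\hat B_k$. So (14) is at most $\lambda_1/(2\pi)+o(1)$ in absolute value, uniformly in $H$ and $G$. The events $H=\{A_k(\varphi_1)>0\}$ and $G=\{\hat B_k(\varphi_1)>0\}$ attain this value in the limit. ∎

## 5. Necessity in Theorem 2

Assume $EX_0^2<\infty$ and $\sum ja_j^2=\infty$. Put

$$\Lambda_N=\sum_{n=1}^Nb_n^2\to\infty,\qquad S_N=\sum_{n=1}^Nd_n^2.$$

By (2), $ES_N\le C\Lambda_N$. We construct a statistic that separates the joint law from the product law.

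**Step 1: the size of $S_N$.** The family $(d_n^2/b_n^2)_n$ is uniformly integrable. To see this, split $\xi_t$ into the bounded martingale difference

$$\xi_t1_{\{|\xi_t|\le M\}}-E[\xi_t1_{\{|\xi_t|\le M\}}\mid\mathcal F_{t-1}]$$

and a remainder, and insert the splitting in (1). The first part of $d_n/b_n$ has $L^4$ norm at most $CM$. The second has $L^2$ norm tending to zero as $M\to\infty$, uniformly in $n$.

By (1), all covariances of $X$ are nonnegative, so $Ed_n^2\ge\mathrm{Var}(X_0)b_n^2$. The convex combinations $S_N/\Lambda_N$ are therefore uniformly integrable, with means bounded away from zero. So there is $c_0>0$ with

$$P(S_N\ge2c_0\Lambda_N)\ge c_0\quad\text{for all }N.\tag{15}$$

Since $b_n\le1$, for each $\epsilon>0$ we also have

$$P\Big(\max_{n\le N}d_n^2>\epsilon\Lambda_N\Big)\le\frac1\epsilon\sup_nE\Big[\frac{d_n^2}{b_n^2};\ \frac{d_n^2}{b_n^2}>\epsilon\Lambda_N\Big]\to0.\tag{16}$$

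**Step 2: a martingale estimate.** Let $\vartheta=\mathrm{Var}(Z)\sum_{l\ge1}\psi_l^2$. By (1), $EV_0^2=\mu^2+\vartheta EV_0^2$, so $\vartheta<1$. Writing $Z_m=1+(Z_m-1)$ in (5) and convolving with $\psi$ gives

$$W_n=\sum_{m=1}^n\psi_{n-m}d_m+\sum_{m=1}^{n-1}\psi_{n-m}(Z_m-1)W_m.$$

By orthogonality and Young's inequality,

$$\sum_{n\le N}EW_n^2\le(1-\rho)^{-2}ES_N+\vartheta\sum_{n\le N}EW_n^2.$$

Hence $\sum_{n\le N}EW_n^2\le C\Lambda_N$. Since $V'_n$ is independent of $d_n$, (16) now gives

$$\sum_{n\le N}d_n^2V_n^2\le2\sum_{n\le N}d_n^2V_n'^2+2\max_{n\le N}d_n^2\sum_{n\le N}W_n^2=o_P(\Lambda_N^2).$$

Up to the factor $\mathrm{Var}(Z)$, the left side is the predictable quadratic variation of the martingale $\sum_{n\le N}d_n\xi_n$. Stop this martingale just before its variation exceeds $\epsilon\Lambda_N^2$, apply Chebyshev's inequality, and let $\epsilon\downarrow0$. We obtain

$$\sum_{n\le N}d_n\xi_n=o_P(\Lambda_N).\tag{17}$$

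**Step 3: the test.** Fix $k$ and let

$$R_N=\sum_{n=k}^Nd_n\,(X_n-\hat v_n(Y)),$$

which is a function of $(\Pi,Y)$. It has the form $\sum_{m=k}^Nw_m(X_m-\mu)$, where $w$ depends only on $\Pi$ and $|w|_2^2\le4S_N$. Under the product law, (2) gives $ER_N^2\le C\Lambda_N$. So $\{R_N>c_0\Lambda_N\}$ has product probability tending to zero.

Under the joint law,

$$X_n-\hat v_n(Y)=\xi_n+d_n+\sum_{m=1}^{k-1}a_{n-m}(X_m-\mu).$$

The last term is almost surely square summable in $n$, so it contributes $O_P(\Lambda_N^{1/2})$ to $R_N$. By (17), $R_N=S_N+o_P(\Lambda_N)$. By (15), the joint probability of $\{R_N>c_0\Lambda_N\}$ has lower limit at least $c_0$. Thus $\beta(k)\ge c_0$ for every $k$. ∎

## 6. Proof of Theorem 4

**Upper bounds.** By (S1), the function $\Phi_A(v)=P(vZ\in A)$ is Lipschitz on $[\omega,\infty)$, uniformly in the Borel set $A$. Also $P(X_n\in A\mid\mathcal F_{n-1})=\Phi_A(V_n)$. Since $V_k'$ is independent of $\Pi$, (6) and Lemma 6 give

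$$\alpha_{\infty,1}(k)\le CE|W_k|=O(\sqrt k\,a_k).$$

For $\alpha_{1,1}$ we use the projections $\mathcal P_t=E[\cdot\mid\mathcal F_t]-E[\cdot\mid\mathcal F_{t-1}]$ and resample one innovation, as in Wu [9]. For $n>t$, the slope of $V_n$ as a function of $Z_t$ is nonnegative, with conditional mean $\psi_{n-t}V_t$ given $\mathcal F_t$. Replacing $Z_t$ by an independent copy therefore gives

$$|\mathcal P_t1_A(X_n)|\le\min\{1,\ C\psi_{n-t}V_t(Z_t+1)\}.$$

This also holds for $n=t$, since $V_t\ge\omega$. Now

$$\mathrm{Cov}(1_A(X_0),1_B(X_k))=\sum_{i\ge0}E[\mathcal P_{-i}1_A(X_0)\,\mathcal P_{-i}1_B(X_k)].$$

Use $\min(1,x)\le x^{p-1}$ on the first factor. Whenever $EX_0^p<\infty$ with $1<p\le2$, we get

$$\alpha_{1,1}(k)\le C\sum_{i\ge0}\psi_i^{p-1}\psi_{k+i}.\tag{18}$$

With $p=2$, Lemma 6 gives $\alpha_{1,1}(k)=O(a_k)$.

**Lower bounds.** Raise $Z_{-i}$ from $z$ to $z'$, keep the other innovations fixed, and mark the new values by $*$. Then $X_k^*-X_k\ge\omega a_{k+i}(z'-z)Z_k$, so

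$$e^{-X_k}-e^{-X_k^*}\ge\omega a_{k+i}(z'-z)Z_ke^{-Z_kV_k^*}.\tag{19}$$

The function $\Gamma(v)=E[Ze^{-vZ}]$ is positive, decreasing and convex.

Put $F_n(z)=E[e^{-X_n}\mid Z_0=z]$. We have $E[V_k\mid Z_0=z']=\mu+\psi_k\mu(z'-1)\le\mu(1+z')$. So (19) and Jensen's inequality give, for $z<z'$,

$$F_k(z)-F_k(z')\ge\omega a_k(z'-z)\,\Gamma(\mu(1+z')).$$

Also, $F_0$ is strictly decreasing. Apply Harris's inequality conditionally on $Z_0$. With $\tilde Z$ an independent copy of $Z$,

$$\alpha_{1,1}(k)\ge\mathrm{Cov}(e^{-X_0},e^{-X_k})\ge E\big[(F_0(Z)-F_0(\tilde Z))(F_k(Z)-F_k(\tilde Z));\,Z<\tilde Z\big]\ge ca_k.$$

For $\alpha_{\infty,1}$, choose $z_0$ with $\theta:=P(Z>z_0)\in(\rho,1)$. Let $\zeta_i=1_{\{Z_{-i}>z_0\}}$ for $0\le i<k$, and $G(\zeta)=E[1-e^{-X_k}\mid\zeta]$. Given $\zeta$, the innovations are independent with means at most $1/\theta$. So the Volterra series gives $E[V_k\mid\zeta]\le\omega/(1-\rho/\theta)$.

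In (19), draw $z$ and $z'$ independently from the laws of $Z$ given $Z\le z_0$ and given $Z>z_0$, and use $z'-z\ge z_0-z$. Jensen's inequality shows that changing one $\zeta_i$ from 0 to 1 increases $G$ by at least a constant times $a_{k+i}$. For large $k$, the increase is thus at least $ca_k$.

Hence $G(\zeta)-ca_k\sum_i\zeta_i$ is nondecreasing. With $H=\{\sum_i\zeta_i>k\theta\}$, Harris's inequality gives

$$\alpha_{\infty,1}(k)\ge\mathrm{Cov}(1_H,G(\zeta))\ge ca_k\,E\Big(\sum_i\zeta_i-k\theta\Big)^+\ge c\sqrt k\,a_k.\qquad∎$$

## 7. The lower bounds in Theorem 3

### (a) Uniform innovations

Take $\eta$ so small that $\rho\le1/4$. Then $1\le V_n,V_n'\le2$ and $|\xi_n|\le2$. In this proof, constants do not depend on $\eta$, and $n$ ranges over $k\le n<2k$. Put $\varepsilon=\eta k^{3/2-\delta}$. By (7), (8) and Lemma 6,

$$E|d|_1^2\le C\varepsilon^2,\qquad E|e|_1=o(\varepsilon).$$

Fix $\theta\in(1,\delta-\frac12)$ and let $t_n=\frac14(n-k+1)^{-\theta}$. Define

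$$\Omega_0=\{|d_n|\le t_n\text{ and }|u_n|\le t_n\text{ for all }n\}\in\mathcal F_{k-1},$$

$$G=\{y:\ y_n\le2(\hat v_n(y)-2t_n)\text{ for all }n\}.$$

By (1) and the inequality for bounded martingale differences, $\|d_n\|_m+\|u_n\|_m\le C_m\eta(n-k+1)^{1/2-\delta}$. Markov's inequality with $m$ large gives $P(\Omega_0^c)\le C\eta^2$.

Let $v_n=\hat v_n(y)+u_n$ be the scales under $Q_{h'}$. On $\Omega_0$,

$$(1-3t_n)v_n\le\hat v_n(y)-2t_n\le\min(v_n,v_n+d_n).$$

Since the innovations are uniform, it follows that on $\Omega_0$,

$$Q_{h'}(G)\ge\prod_n(1-3t_n)\ge c,\qquad Q_{h'+d}(G)=\int_G\prod_n(1+d_n/v_n)^{-1}\,dQ_{h'}.$$

Expand the product on $\Omega_0\cap\{|d|_1\le1/2\}$, and use Lemma 7(a) elsewhere. This gives

$$Q_h(G)=Q_{h'}(G)-\sum_nd_n\int_Gv_n^{-1}dQ_{h'}+R,\qquad|R|\le C\big(|e|_1+|d|_1^2+|d|_11_{\Omega_0^c}\big).$$

By Cauchy–Schwarz, $E|R|\le C\eta\varepsilon+o(\varepsilon)$.

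Let $S=\sum_{0\le i<k}(X_{-i}-\mu)$ and $H=\{S>0\}$. By Harris's inequality, $\mathrm{Cov}(1_H,X_{-i})\ge0$ for every $i$. The limit theorem for $A_k$ in Section 4 did not use (S2), and here $\tau^2\ge1/3$. So for large $k$,

$$E[1_Hd_n]\ge a_{3k}\,ES^+\ge c\eta k^{1/2-\delta}.$$

Also $E[1_G(Y')/V_n']\ge cP(\Omega_0)$. Since $h'$ is independent of $\mathcal F_0$,

$$\alpha(k)\ge-\mathrm{Cov}(1_H,1_G(Y))\ge\sum_nE[1_Hd_n]\,E[1_G(Y')/V_n']-E|R|\ge(c-C\eta-o(1))\,\varepsilon.$$

Choosing $\eta$ small proves (a). ∎

### (b) Heavy-tailed innovations

Let $P(Z>x)=(1+x/(\kappa-1))^{-\kappa}$ for $x\ge0$. Then $EZ=1$, and (S2) holds because the score $s$ is bounded. Take $a_j=\eta j^{-\delta}$ with $\rho\|Z\|_p<1$, and put

$$S=k^{-1/2}\sum_{k\le n<2k}(e^{-X_n}-Ee^{-X_0}).$$

By (18) and Lemma 6, $\mathrm{Var}(S)\le C\sum_{i\ge0}(1+i)^{1-p\delta}<\infty$, uniformly in $k$.

Let $M=k^{1/\kappa}$ and $H=\{\max_{0\le i<k}Z_{-i}\le M\}$, so that $P(H)\ge c$. For $0\le i<k$, replace each $Z_{-i}>M$ by an independent draw from the law of $Z$ given $Z\le M$. The resulting process $X^\circ$ has the law of $X$ given $H$, and $X^\circ\le X$. Define $S^\circ$ from $X^\circ$ with the same centering as $S$. Then $S^\circ\ge S$.

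With probability at least $c$, some $Z_{-i}$ with $0\le i<k$ exceeds $2M$. On that event, as in (19),

$$S^\circ-S\ge cMa_k\,k^{-1/2}\sum_{k\le n<2k}Z_ne^{-X_n}.$$

Use the ergodic theorem for the last sum and Chebyshev's inequality for $S$. For large $k$, with probability bounded away from zero, both $|S|\le C$ and $S^\circ-S\ge ck^{1/\kappa+1/2-\delta}$. The last quantity tends to zero, because $\delta>2/p>1/p+1/2$. Therefore

$$2\alpha(k)\ge\mathrm{Cov}(1_H,\tanh S)=P(H)\,E[\tanh S^\circ-\tanh S]\ge ck^{1/\kappa+1/2-\delta}.\qquad∎$$
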